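\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\sa}{\langle}
\newcommand{\da}{\rangle}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

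\begin{document}

\title[The exact range of Strichartz estimates]{The exact range of Strichartz estimates for Schr\"odinger equations with a drift and a quadratic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact range, endpoints included, of the Strichartz estimates with $L^2$ data for possibly degenerate Schr\"odinger equations with a real linear drift and an arbitrary real quadratic potential. When the potential vanishes, we also characterize the measures in time for which such estimates hold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}\label{S:intro}

The inequality discovered by Strichartz \cite{Stri} reached its definitive form through the work of Ginibre and Velo \cite{GV}, Keel and Tao \cite{KT}, and Montgomery-Smith \cite{MS}. For $n\ge2$ and $2<r\le\infty$, the bound
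\[
\|e^{it\Delta}\vf\|_{L^q(\R,L^r(\Rn))}\le C\|\vf\|_{L^2(\Rn)}
\]
holds if and only if $q\ge2$, $r<\infty$ and $\frac2q=n(\frac12-\frac1r)$. In this paper we obtain an equally complete statement for the Cauchy problem in $\Rn\times\R$, $n\ge 2$,
\begin{equation}\label{CP}
\p_tu-i\tr(Q\nabla^2u)-\sa Bx,\nabla u\da+i\sa Rx,x\da u=F(x,t),\qquad u(x,0)=\vf(x).
\end{equation}
Here $Q,B,R$ are constant real $n\times n$ matrices, $Q$ and $R$ are symmetric, and $Q\ge0$.

The case $R=0$ was studied by Buseghin and Garofalo \cite{BG} under the condition

\medskip
\noindent\textbf{(H)}\qquad \emph{no nonzero subspace of $\ker Q$ is invariant under $B^\star$.}
\medskip

\noindent Their results are expressed through a local homogeneous dimension $D$, recalled below, and the function
\[
V(t)=\det Q(t),\qquad Q(t)=\int_0^te^{sB}Qe^{sB^\star}ds.
\]
Assuming $V(t)\gtrsim t^De^{t\tr B}$, they prove a global estimate for $\frac2q=D(\frac12-\frac1r)$ and $q>2$ \cite[Theorem A]{BG}. Under a weaker growth assumption they prove an estimate in a sum of two Lebesgue spaces in time \cite[Theorem B]{BG}. We go further in three respects:
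\begin{itemize}
\item[(i)] The conditions we find are necessary as well as sufficient, and they include the endpoint $q=2$.
\item[(ii)] No growth assumption is made, and \textbf{(H)} is shown to be necessary.
\item[(iii)] The matrix $R$ is arbitrary. The $L^1\to L^\infty$ dispersive estimate may then fail at an unbounded, nonperiodic set of times.
\end{itemize}

To state the results, let $H$ be the Weyl quantization of $\sa Q\xi,\xi\da-\sa Bx,\xi\da+\sa Rx,x\da$, and consider the unitary group $S(t)=e^{-itH}$. The solution of \eqref{CP} is given by
\begin{equation}\label{duh}
e^{\frac{\tr B}2t}u(t)=S(t)\vf+\int_0^tS(t-s)\,e^{\frac{\tr B}2s}F(s)\,ds .
\end{equation}
The Hamilton matrix of $H$ and its flow are
\[
\A=\begin{pmatrix}-B&2Q\\-2R&B^\star\end{pmatrix},\qquad
\Phi(t)=e^{t\A}=\begin{pmatrix}a(t)&b(t)\\a_1(t)&b_1(t)\end{pmatrix}.
\]
We call $W(t)=\det b(t)$ the \emph{volume function}. When $R=0$ one has $b(t)=2e^{-tB}Q(t)$, so that
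\begin{equation}\label{WV}
W(t)=2^ne^{-t\tr B}V(t),\qquad t>0.
\end{equation}
Put $\mathcal V_{-1}=\{0\}$ and $\mathcal V_j=\Ran Q+B\Ran Q+\dots+B^j\Ran Q$. Condition \textbf{(H)} is equivalent to $\mathcal V_{n-1}=\Rn$, and also to $Q(t)>0$ for all $t>0$.

\begin{definition}\label{D:dim}
Under \textbf{(H)}, the \emph{local homogeneous dimension} is, as in \cite{BG},
\[
D=\sum_{j\ge0}(2j+1)(\dim\mathcal V_j-\dim\mathcal V_{j-1}).
\]
The \emph{dimension at infinity} is $D_\infty=\infty$ if $\sigma(\A)\not\subset i\R$. Otherwise it is
\[
D_\infty=\sum_i\Big\lfloor\frac{k_i^2}4\Big\rfloor,
\]
where the $k_i$ are the sizes of the blocks in the complex Jordan form of $\A$.
\end{definition}

Note that $D\ge n$, with equality exactly when $Q>0$. To separate short and long times we use the norms
\[
\|u\|_{p,q,r}=\Big(\sum_{k\in\Z}\|u\|^p_{L^q((k,k+1),L^r(\Rn))}\Big)^{1/p},
\]
with a supremum if $p=\infty$. The choice $p=q$ gives the global norm of $L^q_tL^r_x$, and $p=\infty$ corresponds to local estimates. Throughout, we write
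\[
\alpha=\frac12-\frac1r,\qquad\tilde\alpha=\frac12-\frac1{\tilde r}.
\]

\begin{definition}
Let $1\le p,q\le\infty$ and $2<r\le\infty$. The triple $(p,q,r)$ is \emph{admissible} if
\begin{equation}\label{adm}
r<\infty,\qquad D\alpha\le\min\Big\{1,\frac2q\Big\},\qquad\frac2p\le\min\{1,D_\infty\alpha\}.
\end{equation}
\end{definition}

\begin{thmA}
Let $1\le p,q\le\infty$ and $2<r\le\infty$. The estimate
\begin{equation}\label{hom}
\|S(t)\vf\|_{p,q,r}\le C\|\vf\|_2,\qquad\vf\in L^2(\Rn),
\end{equation}
holds if and only if \emph{\textbf{(H)}} is satisfied and $(p,q,r)$ is admissible. In that case, for every admissible $(\tilde p,\tilde q,\tilde r)$ the solution of \eqref{CP} satisfies
\begin{equation}\label{inhom}
\|e^{\frac{\tr B}2t}u\|_{p,q,r}\le C\Big(\|\vf\|_2+\|e^{\frac{\tr B}2t}F\|_{\tilde p',\tilde q',\tilde r'}\Big).
\end{equation}
\end{thmA}

Taking $p=q$ gives the answer to the global problem.

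\begin{corollary}\label{C:glob}
Let $r>2$. Then $\vf\mapsto S(t)\vf$ is bounded from $L^2(\Rn)$ to $L^q(\R,L^r(\Rn))$ if and only if \emph{\textbf{(H)}} holds, $q\ge2$, $r<\infty$ and
\[
D\Big(\frac12-\frac1r\Big)\le\frac2q\le D_\infty\Big(\frac12-\frac1r\Big).
\]
In particular, under \emph{\textbf{(H)}} such pairs exist exactly when $D_\infty\ge D$.
\end{corollary}

In the setting of \cite{BG} we can say more, and replace $dt$ by an arbitrary measure.

\begin{thmB}
Let $R=0$ and assume \emph{\textbf{(H)}}. Let $2\le q<\infty$, $2<r<\infty$, and let $\mu$ be a nonnegative Radon measure on $\R$. The estimate
\begin{equation}\label{mu}
\|S(t)\vf\|_{L^q(\mu,L^r)}\le C\|\vf\|_2,\qquad\vf\in L^2(\Rn),
\end{equation}
holds if and only if, for some $C_0$ and all bounded intervals $I$ of positive length,
\begin{equation}\label{carl}
\mu(I)\le C_0\,W(|I|)^{q\alpha/2}.
\end{equation}
If $q=2$, then \eqref{carl} also implies
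\begin{equation}\label{muret}
\Big\|\int_{s<t}S(t-s)F(s)\,d\mu(s)\Big\|_{L^2(\mu,L^r)}\le C\|F\|_{L^2(\mu,L^{r'})}.
\end{equation}
The constants $C$ depend on $\mu$ only through $C_0$.
\end{thmB}

This identifies the best substitute for $L^q_t$ when no global estimate exists. We denote by $f^*$ the decreasing rearrangement of $f$.

\begin{corollary}\label{C:lor}
Let $R=0$, assume \emph{\textbf{(H)}}, and suppose that $D_\infty\le D$. Let $2<r<\infty$ with $D\alpha\le1$. Set $\frac2q=D\alpha$, $\frac2{q_\infty}=D_\infty\alpha$, and
\[
\|f\|_\Lambda^2=\int_0^\infty f^*(t)^2\min\{t^{2/q},t^{2/q_\infty}\}\frac{dt}t .
\]
Then the solution of \eqref{CP} satisfies
\begin{equation}\label{lor}
\big\|e^{\frac{\tr B}2t}\|u(t)\|_r\big\|_\Lambda\le C\Big(\|\vf\|_2+\big\|e^{\frac{\tr B}2t}\|F(t)\|_{r'}\big\|_{L^{q'}\cap L^{q_\infty'}}\Big).
\end{equation}
If the estimate with $F=0$ holds with a rearrangement-invariant Banach function norm $X$ in place of $\Lambda$, then $\|f\|_X\le C\|f\|_\Lambda$ for all $f$.
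\end{corollary}

Splitting $f$ at the height $f^*(1)$ shows that $\Lambda\subset L^{q,2}+L^{q_\infty,2}\subset L^q+L^{q_\infty}$. Thus \eqref{lor} sharpens \cite[Theorem B]{BG} and extends it to the endpoint.

\subsection{The volume function}
The main ingredient of Theorem A is part (i) of the next result. Let $\nu(t)$ be the product of the $n$ largest singular values of $\Phi(t)$. Although $W$ may keep vanishing, its zeros at large times have order less than $D$, uniformly on the scale $\nu(t)$.

\begin{theorem}\label{T:vol}
Assume \emph{\textbf{(H)}}.
\begin{itemize}
\item[(i)] If $D_\infty>0$, there is $t_1\ge1$ such that, for $|t|\ge t_1$ and $0\le\gamma<\frac1{D-1}$,
\begin{equation}\label{key}
\sum_{m=0}^{D-1}|W^{(m)}(t)|\asymp\nu(t),\qquad\int_{t-1}^{t+1}|W(s)|^{-\gamma}ds\le C_\gamma\,\nu(t)^{-\gamma}.
\end{equation}
\item[(ii)] Let $R=0$, and let the complex Jordan blocks of $B$ have sizes $m_i$ and eigenvalues $\lambda_i$. Then for $t\ge1$
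\[
W(t)\asymp t^{\sum_{\Re\lambda_i=0}m_i^2}\exp\Big(t\sum_im_i|\Re\lambda_i|\Big).
\]
Moreover, $D_\infty=\sum_im_i^2$ if $\sigma(B)\subset i\R$, and $D_\infty=\infty$ otherwise.
\end{itemize}
\end{theorem}

By (ii), the growth assumption of \cite[Theorem A]{BG} amounts to $D_\infty\ge D$. Corollary \ref{C:glob} therefore shows that it is necessary for the conclusion of that theorem. The same criterion decides every instance of the case called anomalous in \cite[Section 1.1]{BG}.

\subsection{Description of the paper}
Section \ref{S:mot} places the results in context. In Section \ref{S:group} we construct Gaussians adapted to short and long times. Theorems A and B are proved in Sections \ref{S:A} and \ref{S:B}, using Theorem \ref{T:vol}, whose independent proof occupies Section \ref{S:vol}. Section \ref{S:ex} contains examples and indicates what remains open. The known results that we use are stated in Section \ref{S:app}.

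\subsection{Notation}
The symbols $\lesssim$ and $\asymp$ allow constants depending on $Q,B,R$ and the exponents. We put $\sa t\da=1+|t|$ and denote the adjoint of a matrix by $M^\star$. For $0\le\beta\le\frac12$, $X_\beta$ is the space $L^s(\Rn)$ with $\frac1s=\frac12+\beta$. Thus $X_\alpha=L^{r'}$.

For a symplectic matrix $M$ we let $\nu(M)=\|\wedge^nM\|$, so that $\nu(t)=\nu(\Phi(t))$. This quantity is submultiplicative, and $1\le\|M\|\le\nu(M)\le\|M\|^n$. For a $2n\times n$ matrix $Z$ we let $|\wedge^nZ|=\det(Z^\star Z)^{1/2}$, which dominates every $n\times n$ minor of $Z$.

\section{Motivation and context}\label{S:mot}

\subsection{Magnetic fields and traps}
A particle in a constant magnetic field and a quadratic potential has Hamiltonian $|\xi-Ax|^2+\sa R_0x,x\da$. This is \eqref{CP} with $Q=I_n$, $B=2A$ and $R=R_0+A^\star A$. Anisotropic and rotating traps belong to this class, as does the twisted Laplacian, which is one of the motivations of \cite{BG}. The distinction between $Q>0$ and $Q\ge 0$ plays no role in the large-time difficulty, and to our knowledge Theorem A is new even for $Q=I_n$.

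\subsection{Background}
For $R=0$, the kernel and the dispersive estimate are due to Garofalo and Lunardi \cite{GL}, and the dilations behind $D$ come from Lanconelli and Polidoro \cite{LP}. The growth of $W$ in Theorem \ref{T:vol}(ii) can also be extracted from the Gramian asymptotics of Belabbas and Chen \cite{BC} and of Umezu and Sato \cite{US}. We include a short proof and claim no novelty for it. Once this growth is known, the sufficiency in Corollary \ref{C:glob} for $R=0$ is accessible from \cite{KT}. A similar enlargement of the admissible range occurs on hyperbolic space \cite{AP}.

For $Q=I_n$ and $B=0$, Carles \cite{Ca} proved global estimates for quadratic potentials with a repulsive direction. Antonelli, Carles and Drumond Silva \cite[Theorem 3.4]{ACD} proved estimates in the norms $\|\cdot\|_{p,q,r}$ under partial harmonic confinement. Their proof uses periodicity in time, and they point out that it does not extend to rationally independent frequencies \cite[Remark 3.5]{ACD}. Theorem A covers that case, see Example \ref{E:conf}.

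The zeros of $W$ are the conjugate times of linear-quadratic control theory. Agrachev, Rizzi and Silveira \cite{ARS} proved that there are infinitely many if $\A$ has a Jordan block of odd size with an imaginary eigenvalue, and none otherwise. The monotonicity used in Section \ref{S:vol} is taken from that theory. What we add is the uniform bound \eqref{key}.

For the free equation, estimates with respect to measures satisfying $\mu(I)\lesssim|I|^\gamma$ were proved by Lee, Lee and Roncal \cite{LLR}. Theorem B is a two-sided version for equations with a drift. In both main theorems, the summation over time scales follows Keel and Tao \cite{KT}.

\section{The Schr\"odinger group}\label{S:group}

The operator $S(t)$ is the metaplectic operator $\widehat{\Phi(t)}$, whose properties are recalled in Section \ref{S:meta}. Interpolating between unitarity and the bound on its kernel gives
\begin{equation}\label{disp}
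|\sa S(t)f,g\da|\le|W(t)|^{-\beta}\|f\|_{X_\beta}\|g\|_{X_\beta},\qquad0\le\beta\le\tfrac12,\quad W(t)\neq0 .
\end{equation}
Since $b(-t)=-b(t)^\star$, the function $|W|$ is even. If $\psi(x)=\pi^{-n/4}e^{-|x|^2/2}$ and the symplectic matrix $M$ has upper blocks $a,b$, then
\begin{equation}\label{gauss}
\|\widehat M\psi\|_r=c_{n,r}\det(aa^\star+bb^\star)^{-\alpha/2}\ge c_{n,r}\,\nu(M)^{-\alpha},\qquad2<r\le\infty .
\end{equation}

\begin{lemma}\label{L:small}
Let $2<r\le\infty$. If \emph{\textbf{(H)}} holds, then $W(t)=ct^D+O(t^{D+1})$ as $t\to0$, with $c>0$. Moreover, for $0<\tau\le1$ there is a unit vector $\psi_\tau\in L^2$ with
\[
\|S(t)\psi_\tau\|_r\gtrsim\tau^{-D\alpha/2},\qquad|t|\le\tau .
\]
If \emph{\textbf{(H)}} fails, then $\inf_{|t|\le1}\|S(t)\vf\|_r$ is unbounded on the unit sphere of $L^2$.
\end{lemma}

\begin{proof}
Assume \textbf{(H)} and let $E_j=\mathcal V_j\ominus\mathcal V_{j-1}$. Let $\delta_\tau$ act on $E_j$ as multiplication by $\tau^{j+1/2}$, so that $\det\delta_\tau=\tau^{D/2}$. Put $M_\tau=\diag(\delta_\tau,\delta_\tau^{-1})$. Then $\A_\tau=\tau M_\tau^{-1}\A M_\tau$ is the Hamilton matrix of the triple
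\[
(Q,\ \tau\delta_\tau^{-1}B\delta_\tau,\ \tau\delta_\tau R\delta_\tau).
\]
Since $BE_j\subset\mathcal V_{j+1}$, it is a polynomial in $\tau$. Its value $\A_0$ corresponds to $(Q,\overline B,0)$, where $\overline B$ maps each $E_j$ onto $E_{j+1}$. In particular $(Q,\overline B)$ satisfies \textbf{(H)}. We have
\begin{equation}\label{scale}
\Phi(\tau s)M_\tau=M_\tau e^{s\A_\tau}.
\end{equation}
Taking $s=1$, we see that $W(\tau)/\tau^D$ is the determinant of the upper right block of $e^{\A_\tau}$. This is analytic in $\tau$, and positive at $\tau=0$ by \eqref{WV}.

Next, $\|\widehat M_\tau f\|_r=(\det\delta_\tau)^{-\alpha}\|f\|_r$, and $e^{s\A_\tau}$ is bounded for $|s|\le 1$, $0<\tau\le1$. By \eqref{scale} and \eqref{gauss}, we can take $\psi_\tau=\widehat M_\tau\psi$.

If \textbf{(H)} fails, then $\mathcal V_{n-1}$ is a proper $B$-invariant subspace containing $\Ran Q$. Let $\delta$ be the identity on it and multiplication by $\ve$ on its orthogonal complement, and put $M=\diag(\delta,\delta^{-1})$. Then $M^{-1}\A M$ stays bounded as $\ve\to0$. The same argument gives $\|S(t)\widehat M\psi\|_r\gtrsim(\det\delta)^{-\alpha}\to\infty$ for $|t|\le1$.
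\end{proof}

\begin{lemma}\label{L:large}
If $D_\infty=\infty$, then $\nu(t)\ge e^{c|t|}$ for some $c>0$. If $D_\infty<\infty$, then $\nu(t)\asymp\sa t\da^{D_\infty}$, and for $\tau>1$ there is a unit vector $\psi_\tau\in L^2$ with
\[
\|S(t)\psi_\tau\|_r\gtrsim\tau^{-D_\infty\alpha/2},\qquad|t|\le\tau,\quad 2<r\le\infty .
\]
\end{lemma}

\begin{proof}
The spectrum of $\A$ is symmetric about the origin and $\nu(t)\ge\|\Phi(t)\|$, which gives the first claim.

Let $D_\infty<\infty$, and let $\A=\A_s+N$ be the Jordan decomposition in $\mathfrak{sp}(2n,\R)$. The group $e^{t\A_s}$ is bounded. If $N=0$, then $D_\infty=0$ and we take $\psi_\tau=\psi$. Otherwise the Jacobson--Morozov theorem (Section \ref{S:alg}) gives an $\mathfrak{sl}_2$-triple with nilpotent element $N$ and neutral element $2Y$, so that $[Y,N]=N$.

The irreducible summands of $\R^{2n}$ have dimensions $k_i$. On the $i$-th summand $Y$ has eigenvalues $\frac{k_i-1}2,\frac{k_i-3}2,\dots,-\frac{k_i-1}2$, and the positive ones add up to $\frac12\lfloor k_i^2/4\rfloor$. Hence the largest eigenvalue of $Y$ on $\wedge^n\R^{2n}$ is $D_\infty/2$. It follows that $\nu(\tau^Y)\lesssim\tau^{D_\infty/2}$ for $\tau\ge1$. It also follows that the largest irreducible summand of $\wedge^n\R^{2n}$ has dimension $D_\infty+1$. Therefore $\wedge^ne^{tN}$ is a polynomial in $t$ of degree exactly $D_\infty$, and $\nu(t)\asymp\sa t\da^{D_\infty}$.

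Finally, $\Phi(t)\tau^Y=e^{t\A_s}\tau^Ye^{(t/\tau)N}$, so $\nu(\Phi(t)\tau^Y)\lesssim\tau^{D_\infty/2}$ for $|t|\le\tau$. By \eqref{gauss} we can take $\psi_\tau=\widehat{\tau^Y}\psi$.
\end{proof}

\section{Proof of Theorem A}\label{S:A}

\subsection{Necessity}
We use a randomized form of H\"ormander's argument for translation-invariant operators \cite{Ho}. Let $X$ be a Banach function norm on $\R$ such that $\big\|\|S(t)\vf\|_r\big\|_X\le C\|\vf\|_2$. For finitely many $\vf_k\in L^2$ we then have
\begin{equation}\label{rand}
\Big\|\max_k\|S(t)\vf_k\|_r\Big\|_X\le C\Big(\sum_k\|\vf_k\|_2^2\Big)^{1/2}.
\end{equation}
Indeed, let $\vf=\sum_k\ve_k\vf_k$ with independent random signs. Since $\vf_k=\mathbb E(\ve_k\vf)$, we have $\|S(t)\vf_k\|_r\le\mathbb E\|S(t)\vf\|_r$, while $\mathbb E\|\vf\|_2^2=\sum_k\|\vf_k\|_2^2$.

Suppose that \eqref{hom} holds. Lemma \ref{L:small} shows that \textbf{(H)} is satisfied. Testing with $\psi_\tau$ as $\tau\to0$ gives $D\alpha\le2/q$. If $D_\infty<\infty$, testing with $\psi_\tau$ as $\tau\to\infty$ gives $2/p\le D_\infty\alpha$. Taking $\vf_k=S(-k)\psi$, $0\le k<N$, in \eqref{rand} gives $N^{1/p}\lesssim N^{1/2}$, so $p\ge2$.

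Now take $\tau=1/N$ and $\vf_k=S(-k\tau)\vf$, $0\le k<N$. The norm of $L^1(0,1)$ is dominated by that of $\ell^pL^q$, and so \eqref{rand} yields
\begin{equation}\label{L1}
\int_0^\tau\|S(t)\vf\|_r\,dt\lesssim\tau^{1/2}\|\vf\|_2 .
\end{equation}
With $\vf=\psi_\tau$ this gives $D\alpha\le1$.

It remains to exclude $r=\infty$. In that case $D\alpha\le1$ forces $D=n=2$ and $Q>0$. Applying \eqref{L1} to $\widehat M_\tau\vf$ and using \eqref{scale}, we find
\[
\int_0^1\|\widehat{e^{s\A_\tau}}\vf\|_\infty\,ds\lesssim\|\vf\|_2 .
\]
Here $\A_0$ corresponds to $(Q,0,0)$, and the $L^\infty$ norm is lower semicontinuous on $L^2$. Fatou's lemma and a linear change of variables give $\int_0^1\|e^{it\Delta}\vf\|_\infty dt\lesssim\|\vf\|_2$ in $\R^2$.

We disprove this by the device of \cite{MS}. Evaluating $e^{it\Delta}\vf$ along a continuous path $x(t)$, for Schwartz $\vf$, shows that
\[
m(\xi)=\int_0^1e^{i\sa x(t),\xi\da-it|\xi|^2}dt
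\]
is bounded in $L^2(\R^2)$ uniformly in the path. For planar Brownian motion, however,
\[
\mathbb E|m(\xi)|^2=2\int_0^1(1-s)e^{-s|\xi|^2/2}\cos(s|\xi|^2)\,ds\sim\tfrac45|\xi|^{-2}\qquad\text{as }|\xi|\to\infty,
\]
which is not integrable. This proves the necessity.

\subsection{Sufficiency}\label{S:suff}
Assume \textbf{(H)} and fix two admissible triples. The norm $\|\cdot\|_{p,q,r}$ increases with $q$, so we may suppose that $2/q=D\alpha$ and $2/\tilde q=D\tilde\alpha$. Then $p,q,\tilde p,\tilde q\ge2$. We write $\|F\|_{[p,q,\beta]}$ for the norm of $t\mapsto\|F(t)\|_{X_\beta}$ in $\ell^{p'}L^{q'}$. For bounded $F,G$ with bounded support in $\R^{n+1}$, let
\[
T_IF=\int_IS(-s)F(s)\,ds,\qquad\T(F,G)=\iint_{s<t}\sa S(t-s)F(s),G(t)\da\,ds\,dt .
\]
It suffices to prove
\begin{equation}\label{bil}
|\T(F,G)|\lesssim\|F\|_{[\tilde p,\tilde q,\tilde\alpha]}\|G\|_{[p,q,\alpha]}.
\end{equation}
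Indeed, $\|T_\R F\|_2^2=2\Re\,\T(F,F)$, so \eqref{bil} for two equal triples gives the dual of \eqref{hom}. The integral in \eqref{duh} is controlled for $t>0$ by \eqref{bil} applied to $F\one_{s>0}$. For $t<0$ it is controlled by the adjoint of \eqref{bil}, with the triples interchanged, applied to $F\one_{s<0}$.

\medskip
\noindent\underline{Step 1: bounded intervals.} Call $(\kappa,\beta)$ a \emph{local pair} if $0\le\beta<\frac12$ and $D\beta\le2/\kappa\le1$. By Lemma \ref{L:small}, the Keel--Tao theorem (Section \ref{S:KT}) applies with $\sigma=D/2$ to $\one_J(t)S(t)$ whenever the interval $J$ is short enough. We subdivide and use H\"older's inequality in time. For local pairs and intervals $I$ of bounded length, this gives
\begin{equation}\label{loc}
\begin{gathered}
\|T_IF\|_2\lesssim\|F\|_{L^{\kappa'}(I,X_\beta)},\\
|\T(F\one_I,G\one_I)|\lesssim\|F\|_{L^{\tilde\kappa'}(I,X_{\tilde\beta})}\|G\|_{L^{\kappa'}(I,X_\beta)} .
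\end{gathered}
\end{equation}

In Steps 2--4 we assume $p,\tilde p<\infty$, so that $D_\infty>0$. Put $I_k=[k,k+1)$ and
\[
\rho_j=2^{j/(p\alpha)},\qquad\tilde\rho_j=2^{j/(\tilde p\tilde\alpha)} .
\]
By Lemma \ref{L:large} and \eqref{adm},
\begin{equation}\label{nu}
\nu(t)\gtrsim\sa t\da^{2/(p\alpha)}+\sa t\da^{2/(\tilde p\tilde\alpha)} .
\end{equation}

\medskip
\noindent\underline{Step 2: two bounds at scale $2^j$.} Let $2\le\kappa<\infty$, $0\le\beta\le\frac12$ and $\kappa\beta/2<\frac1{D-1}$. We combine \eqref{disp} with Young's inequality, the kernel $|W|^{-\beta}$ being in $L^{\kappa/2}$ by \eqref{key}. For $|k-l|\ge t_1$ we obtain
\begin{equation}\label{unit}
|\sa T_{I_k}F,T_{I_l}G\da|\lesssim\nu(l-k)^{-\beta}\|F\|_{L^{\kappa'}(I_k,X_\beta)}\|G\|_{L^{\kappa'}(I_l,X_\beta)} .
\end{equation}
If $(\kappa,\beta)$ is a local pair with $\kappa<\infty$, then $\kappa\beta/2\le1/D$, and by \eqref{loc} the bound \eqref{unit} holds for all $k,l$. Suppose also that $\beta<\alpha$, and let $I$ be a dyadic interval of length $2^j\ge1$. By \eqref{nu} and Young's inequality on $\Z$,
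\[
\|T_IG\|_2^2\lesssim\Big(\sum_{|m|\le2^j}\sa m\da^{-\beta/\alpha}\Big)^{2/p}\|G\one_I\|_{[p,\kappa,\beta]}^2 .
\]
Consequently
\begin{equation}\label{low}
\|T_IG\|_2\lesssim\rho_j^{\alpha-\beta}\|G\one_I\|_{[p,\kappa,\beta]},
\end{equation}
and the same holds for the exponents with tildes.

For the second bound we choose
\[
(\kappa_1,\beta_1)=\Big(3,\frac12\Big)\ \text{ if }D=2,\qquad(\kappa_1,\beta_1)=\Big(2,\frac2{2D-1}\Big)\ \text{ if }D\ge3 .
\]
In both cases $\beta_1>\max\{\alpha,\tilde\alpha\}$ and
\begin{equation}\label{room}
\frac1D<\frac{\kappa_1\beta_1}2<\frac1{D-1}.
\end{equation}
Write $I\prec I'$ if $I,I'$ are nonadjacent half-open dyadic intervals of equal length, with adjacent parents, and $I$ lies to the left of $I'$. Fix $j_0$ with $2^{j_0}\ge t_1$, and let $I\prec I'$ have length $2^j$, $j\ge j_0$. If $I_k\subset I$ and $I_l\subset I'$, then $l-k\ge2^j$, so $\nu(l-k)\gtrsim\rho_j\tilde\rho_j$ by \eqref{nu}. We sum \eqref{unit} using H\"older's inequality. Since $2^{j/p}=\rho_j^\alpha$ and $2^{j/\tilde p}=\tilde\rho_j^{\tilde\alpha}$, this gives
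\begin{equation}\label{high}
|\sa T_IF,T_{I'}G\da|\lesssim\tilde\rho_j^{\,\tilde\alpha-\beta_1}\rho_j^{\alpha-\beta_1}\|F\one_I\|_{[\tilde p,\kappa_1,\beta_1]}\|G\one_{I'}\|_{[p,\kappa_1,\beta_1]} .
\end{equation}

\medskip
\noindent\underline{Step 3: interpolation.} For small $\theta>0$ and $\beta$ near $\alpha$, define $(\kappa,\beta_0)$ by
\[
\frac1q=\frac\theta{\kappa_1}+\frac{1-\theta}\kappa,\qquad\beta=\theta\beta_1+(1-\theta)\beta_0 .
\]
For small $\theta$ we have $2\le\kappa<\infty$, because $q>2$ when $D=2$, and $\kappa_1=2\le q$ otherwise. At $\beta=\alpha$ we also have $0<\beta_0<\alpha$. Furthermore,
\[
(1-\theta)\Big(\frac2\kappa-D\beta_0\Big)=D(\alpha-\beta)+\theta\Big(D\beta_1-\frac2{\kappa_1}\Big),
\]
which is positive at $\beta=\alpha$ by \eqref{room}. Hence, with $\theta$ fixed, $(\kappa,\beta_0)$ is a local pair with $\beta_0<\alpha$ for all $\beta$ in a neighborhood of $\alpha$. Define $(\tilde\kappa,\tilde\beta_0)$ in the same way, with the same $\theta$.

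We bound $|\sa T_IF,T_{I'}G\da|$ by the product of the estimates \eqref{low} for these two pairs. Bilinear complex interpolation of this bound with \eqref{high} gives
\begin{equation}\label{block}
|\sa T_IF,T_{I'}G\da|\lesssim\tilde\rho_j^{\,\tilde\alpha-\tilde\beta}\rho_j^{\alpha-\beta}\|F\one_I\|_{[\tilde p,\tilde q,\tilde\beta]}\|G\one_{I'}\|_{[p,q,\beta]}
\end{equation}
for all $(\tilde\beta,\beta)$ in a neighborhood of $(\tilde\alpha,\alpha)$ that does not depend on $j$.

\medskip
\noindent\underline{Step 4: summation.} The squares $I\times I'$ with $I\prec I'$ partition $\{s<t\}$, and each interval occurs in at most three of them. Thus $\T=\sum_{j\in\Z}\T_j$, where
\begin{equation}\label{whit}
\T_j(F,G)=\sum_{I\prec I',\ |I|=2^j}\sa T_IF,T_{I'}G\da .
\end{equation}
Since $p',\tilde p'\le2$, the Cauchy--Schwarz inequality shows that $\T_j$ obeys \eqref{block} without the indicator functions. By Lemma \ref{L:sum} in the Appendix, $\sum_{j\ge j_0}|\T_j(F,G)|$ is bounded by the right-hand side of \eqref{bil}.

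The terms with $j<j_0$ add up to the integral over those $s<t$ that lie in equal or adjacent dyadic intervals of length $2^{j_0}$. This is bounded by \eqref{loc} and the Cauchy--Schwarz inequality. We have proved \eqref{bil} for $p,\tilde p<\infty$.

\medskip
\noindent\underline{Step 5: infinite exponents.} We now know that $\|T_\R G\|_2\lesssim\|G\|_{[p,q,\alpha]}$ when $p<\infty$. When $p=\infty$ this follows from \eqref{loc} and the triangle inequality. If $\tilde p=\infty$, write
\[
\T(F,G)=\sum_k\T(F\one_{I_k},G\one_{I_k})+\sum_k\sa T_{I_k}F,T_{[k+1,\infty)}G\da .
\]
By \eqref{loc} and the preceding bound, the $k$-th term of each sum is at most a constant times $\|F\|_{L^{\tilde q'}(I_k,X_{\tilde\alpha})}\|G\|_{[p,q,\alpha]}$. This gives \eqref{bil}. The case $p=\infty$ is symmetric, and Theorem A is proved. \qed

\section{Proof of Theorem B}\label{S:B}

In this section $R=0$. Let $w(t)=t^D$ for $0<t\le1$. For $t\ge1$, let $w(t)=t^{D_\infty}$ if $D_\infty<\infty$, and $w(t)=t^{1/\alpha}$ otherwise. By \eqref{WV}, Lemma \ref{L:small} and Theorem \ref{T:vol}(ii), we have $W\gtrsim w$ on $(0,\infty)$, and $W\asymp w$ if $D_\infty<\infty$. Condition \eqref{carl} is equivalent to
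\begin{equation}\label{carl2}
\mu(I)\lesssim w(|I|)^{q\alpha/2}.
\end{equation}
Indeed, when $D_\infty=\infty$ each of the two conditions follows from its restriction to $|I|\le1$, since that restriction gives $\mu(I)\lesssim|I|$ for longer intervals.

\begin{proof}[Proof of Theorem B]
Let $I$ have length $\tau$ and left endpoint $t_0$. Testing \eqref{mu} with $S(-t_0)\psi_\tau$ gives \eqref{carl2} for $\tau\le1$, and for all $\tau$ if $D_\infty<\infty$. This proves the necessity.

Conversely, assume \eqref{carl2}, first with $q=2$. Define $T_I$, $\T$ and $\T_j$ as in Section \ref{S:suff}, with $\mu$ in place of Lebesgue measure. Since $\mu$ has no atoms, the diagonal is $\mu\times\mu$-null. Put $\rho_j=w(2^j)^{1/2}$ for $j\in\Z$. If $|I|=2^j$, $t\in I$ and $0\le\beta<\alpha$, then
\[
\int_I|W(t-s)|^{-\beta}d\mu(s)\lesssim\sum_{i\le j}w(2^i)^{\alpha-\beta}\lesssim\rho_j^{2(\alpha-\beta)} .
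\]
By \eqref{disp} and Schur's test,
\[
\|T_IF\|_2\lesssim\rho_j^{\alpha-\beta}\|F\one_I\|_{L^2(\mu,X_\beta)} .
\]
If $I\prec I'$, then \eqref{disp} with $\beta=\frac12$, the Cauchy--Schwarz inequality and \eqref{carl2} give
\[
|\sa T_IF,T_{I'}G\da|\lesssim\rho_j^{2\alpha-1}\|F\one_I\|_{L^2(\mu,X_{1/2})}\|G\one_{I'}\|_{L^2(\mu,X_{1/2})} .
\]
The convex hull of $[0,\alpha)^2$ and $(\frac12,\frac12)$ contains a neighborhood of $(\alpha,\alpha)$. Interpolating, and summing over the pairs in \eqref{whit}, we find in this neighborhood
\[
|\T_j(F,G)|\lesssim\rho_j^{\alpha-\tilde\beta}\rho_j^{\alpha-\beta}\|F\|_{L^2(\mu,X_{\tilde\beta})}\|G\|_{L^2(\mu,X_\beta)} .
\]
Lemma \ref{L:sum} now gives \eqref{muret}, and \eqref{mu} follows from $\|T_\R F\|_2^2=2\Re\,\T(F,F)$.

If $q>2$, let $\phi\ge0$ have norm one in $L^{(q/2)'}(\mu)$. Then $\int_I\phi\,d\mu\le\mu(I)^{2/q}\lesssim w(|I|)^\alpha$. We apply the case $q=2$ to the measure $\phi\,d\mu$ and take the supremum over $\phi$.
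\end{proof}

\begin{proof}[Proof of Corollary \ref{C:lor}]
Here $w(t)^\alpha=\min\{t^{2/q},t^{2/q_\infty}\}$, and $\omega(t)=w(t)^\alpha/t$ is nonincreasing. By \cite[Chapter 2, Theorem 2.7]{BS}, $\|f\|_\Lambda^2$ is the supremum of $\int|f|^2\omega_1\,dt$ over the functions $\omega_1\ge0$ on $\R$ with $\omega_1^*=\omega$. For each of them, $\int_I\omega_1\le\int_0^{|I|}\omega\lesssim w(|I|)^\alpha$.

Let $\tilde F=e^{t\tr B/2}F$ and $h(t)=\|\tilde F(t)\|_{r'}$. We normalize so that $h$ has norm at most one in both $L^{q'}$ and $L^{q'_\infty}$. Put $\omega_2=\min\{h^{2-q'},h^{2-q_\infty'}\}$ where $h>0$, and $\omega_2=0$ elsewhere. By H\"older's inequality, $\int_I\omega_2\le w(|I|)^\alpha$. Hence $d\mu=(\omega_1+\omega_2)\,dt$ satisfies \eqref{carl} with $q=2$ and a uniform constant. We can write $\tilde F\,dt=G\,d\mu$, where
\[
\|G\|^2_{L^2(\mu,L^{r'})}\le\int_{\{h>0\}}\frac{h^2}{\omega_2}\,dt\le\int(h^{q'}+h^{q'_\infty})\,dt\le2 .
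\]
Apply \eqref{mu}, \eqref{muret} and the adjoint of \eqref{muret} to \eqref{duh}. Taking the supremum over $\omega_1$ gives \eqref{lor}.

For the optimality, use \eqref{rand} with $\vf_j=f^*(2^j)\,w(2^j)^{\alpha/2}\,\psi_{2^{j+1}}$, $|j|\le N$. We have $\|S(t)\vf_j\|_r\gtrsim f^*(t)$ on $[2^j,2^{j+1})$, and $\sum_j\|\vf_j\|_2^2\lesssim\|f\|_\Lambda^2$. Letting $N\to\infty$, the Fatou property of $X$ gives $\|f\|_X\lesssim\|f\|_\Lambda$.
\end{proof}

\section{Large-time behavior of the volume function}\label{S:vol}

We assume \textbf{(H)} and prove Theorem \ref{T:vol}. Let
\[
\Pi=\begin{pmatrix}I_n&0\end{pmatrix},\qquad Z_0=\begin{pmatrix}0\\I_n\end{pmatrix},\qquad L_0=\Ran Z_0=\{0\}\times\Rn .
\]
Let $\mathcal Z$ be the compact set of $2n\times n$ matrices whose columns form an orthonormal basis of a Lagrangian subspace. For $Z\in\mathcal Z$ we consider the analytic function
\[
f_Z(t)=\det(\Pi\,\Phi(t)Z).
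\]
Note that $f_{Z_0}=W$. The first lemma shows that the order of vanishing $D$ is attained only over $L_0$.

\begin{lemma}\label{L:order}
Let $Z\in\mathcal Z$ and $L=\Ran Z$. Then $f_Z$ vanishes at $t=0$ to order at most $D-n+\dim(L\cap L_0)$. In particular $f_Z\not\equiv0$.
\end{lemma}

\begin{proof}
For small $t$ let $\Gamma=a^{-1}b$. Since $\Phi$ is symplectic, $\Gamma$ is symmetric and $b_1-a_1a^{-1}b=(a^\star)^{-1}$. From $\Phi'=\A\Phi$ we obtain
\[
\Gamma'=2a^{-1}Q(a^\star)^{-1}\ge0,\qquad\Gamma(0)=0 .
\]
By Lemma \ref{L:small}, $\det\Gamma\asymp t^D$ for small $t>0$. Hence $0<\Gamma(t)\le CtI_n$ for such $t$.

Let $E=\{\xi:(0,\xi)\in L\}$. Since $L$ is Lagrangian, there is a symmetric matrix $P$ with
\[
L=\{(x,Px+\xi):x\in E^\perp,\ \xi\in E\}.
\]
Denote by $\pi_E,\pi_{E^\perp}$ the orthogonal projections. Up to a nonzero constant,
\[
f_Z=\det\big((a+bP)\pi_{E^\perp}+b\,\pi_E\big)=\det(a+bP)\,\det(\pi_{E^\perp}+\tilde\Gamma\pi_E),
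\]
where $\tilde\Gamma=(a+bP)^{-1}b=(\Gamma^{-1}+P)^{-1}$. For small $t>0$ we have $\det(a+bP)\asymp1$, $0<\tilde\Gamma\le CtI_n$ and $\det\tilde\Gamma\asymp t^D$.

The determinant $\det(\pi_{E^\perp}+\tilde\Gamma\pi_E)$ equals that of the compression $\tilde\Gamma_E$ of $\tilde\Gamma$ to $E$. By Fischer's inequality,
\[
t^D\lesssim\det\tilde\Gamma\le\det\tilde\Gamma_E\,\det\tilde\Gamma_{E^\perp}\lesssim t^{\,n-\dim E}\,|f_Z(t)| .\qedhere
\]
\end{proof}

The second lemma shows that an expanding flow cannot bring $L_0$ back to itself.

\begin{lemma}\label{L:return}
There is no sequence $(t_j)$ such that $\|\Phi(t_j)\|\to\infty$ and $\Phi(t_j)L_0\to L_0$ in the Grassmannian.
\end{lemma}

\begin{proof}
Suppose there is, and pass to a subsequence along which $\Phi(t_j)/\|\Phi(t_j)\|\to M$. Then $M\ne0$, $M$ commutes with $\A$, and $ML_0\subset L_0$. Since the $\Phi(t_j)$ are symplectic and $\|\Phi(t_j)\|\to\infty$, the range of $M$ is isotropic. It is also invariant under $\A$.

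Let $z=(0,\xi)\in L_0\cap\Ran M$. The symplectic product of $z$ with $\A z=(2Q\xi,B^\star\xi)$ vanishes, so $\sa Q\xi,\xi\da=0$. Thus $Q\xi=0$, and $\A z=(0,B^\star\xi)$ belongs to $L_0\cap\Ran M$. The vectors $\xi$ so obtained form a $B^\star$-invariant subspace of $\ker Q$. By \textbf{(H)}, $L_0\cap\Ran M=\{0\}$.

It follows that $M$ vanishes on $L_0$, and therefore on every $\Phi(t)L_0$. For small $t>0$ we have $W(t)\ne0$, which means that $L_0+\Phi(t)L_0=\R^{2n}$. Hence $M=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:vol}]
By the polar decomposition, $\Phi(t)Z_0=Z_tC_t$ with $Z_t\in\mathcal Z$ and $\det C_t=|\wedge^n(\Phi(t)Z_0)|=:\eta(t)$. Then
\begin{equation}\label{fact}
W(t+s)=\eta(t)\,f_{Z_t}(s).
\end{equation}
We claim that $\eta(t)\asymp\nu(t)$. The upper bound is clear. By Lemma \ref{L:order} and compactness, there is $c>0$ such that
\begin{equation}\label{unif}
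\max_{|s|\le1}|f_Z(s)|\ge c,\qquad Z\in\mathcal Z .
\end{equation}
Write $\Phi(t)=K_1\diag(\Sigma,\Sigma^{-1})K_2$, with $K_1,K_2$ orthogonal and symplectic and $\det\Sigma=\nu(t)$. Since $\Phi(s)$ commutes with $\Phi(t)$, for $|s|\le1$ we have
\[
\eta(t)\gtrsim|\wedge^n(K_1^{-1}\Phi(t)\Phi(s)Z_0)|\ge\nu(t)\,|\det(\Pi K_2\Phi(s)Z_0)|=\nu(t)\,|f_{K_2^{-1}Z_0}(-s)| .
\]
The last equality holds because the upper right blocks of a symplectic matrix and of its inverse have the same determinant up to sign. The claim now follows from \eqref{unif}. In particular, for all $t$ and $m\ge0$,
\begin{equation}\label{max}
\max_{|s|\le1}|W(t+s)|\asymp\nu(t),\qquad|W^{(m)}(t)|\le C_m\,\nu(t).
\end{equation}

\smallskip
(i) Let $D_\infty>0$. By Lemma \ref{L:large}, $\|\Phi(t)\|\to\infty$ as $|t|\to\infty$. Suppose that the lower bound in the first part of \eqref{key} fails along a sequence with $|t_j|\to\infty$. We may assume that $Z_{t_j}\to Z$. By \eqref{fact}, $f_Z$ vanishes at $0$ to order at least $D$. Lemma \ref{L:order} gives $\Ran Z=L_0$, which contradicts Lemma \ref{L:return}. This proves the first part of \eqref{key}.

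On $[t-1,t+1]$ we have $\nu\asymp\nu(t)$. For large $|t|$, the first part of \eqref{key} and \eqref{max} allow us to divide this interval into a bounded number of subintervals, on each of which $|W^{(m)}|\gtrsim\nu(t)$ for some $m\le D-1$. The sublevel set estimate of Section \ref{S:KT} yields
\[
\big|\{s\in[t-1,t+1]:|W(s)|\le\ve\,\nu(t)\}\big|\lesssim\ve^{1/(D-1)},\qquad0<\ve\le1 .
\]
After increasing $t_1$, this gives the second part of \eqref{key}.

\smallskip
(ii) For integers $k\ge1$ we have $Q(k)=\sum_{l=0}^{k-1}e^{lB}Q(1)e^{lB^\star}$. Hence $V(k)$ changes only by a bounded factor if $Q$ is replaced by another Hermitian matrix $Q\ge0$ with $Q(1)>0$. A complex change of basis multiplies $V$ by a constant. We may therefore take $B$ in complex Jordan form and $Q$ block diagonal, each block of $Q$ being the projection onto the generator of the corresponding Jordan chain.

A block of size $m$ with eigenvalue $\lambda$ then contributes the factor
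\[
\det\Big(\int_0^te^{2s\Re\lambda}\,\frac{s^{i+j}}{i!\,j!}\,ds\Big)_{0\le i,j<m}.
\]
If $\Re\lambda=0$, this equals $ct^{m^2}$ by scaling. If $\Re\lambda<0$, it has a positive limit. If $\Re\lambda>0$, the substitution $s\to t-s$ in the Gramian shows that it equals $e^{2mt\Re\lambda}$ times the determinant of the Gramian for the opposite block, which has a positive limit. Since $V$ is increasing, these bounds extend from the integers to all $t\ge1$. Together with \eqref{WV}, they give the stated growth of $W$.

Finally, $\sigma(\A)=\sigma(B)\cup\sigma(-B)$ when $R=0$. If $\sigma(B)\subset i\R$, then \eqref{max} and Lemma \ref{L:large} give $D_\infty=\sum_im_i^2$.
\end{proof}

\section{Examples and final comments}\label{S:ex}

\begin{example}[Partial confinement]\label{E:conf}
Let $H=-\Delta+\sum_{j=1}^k\lambda_j^2x_j^2$, with $1\le k<n$ and arbitrary $\lambda_j>0$. Each confined direction contributes two Jordan blocks of size one, and each free direction one block of size two. Thus $D=n$ and $D_\infty=n-k$. Estimate \eqref{hom} holds exactly when
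\[
r<\infty,\qquad n\alpha\le\min\{1,2/q\},\qquad2/p\le(n-k)\alpha,
\]
whatever the arithmetic nature of the frequencies.
\end{example}

\begin{example}[A drift that compensates for a trap]
In $\R^4$ consider
\[
\p_tu=i\Delta u+x_1\p_{x_2}u-i(x_3^2+x_4^2)u .
\]
By Theorem \ref{T:vol}(ii), the first two variables contribute $4$ to $D_\infty$, so $D=D_\infty=4$. The equation has exactly the same global Strichartz estimates as the free equation in $\R^4$, including the endpoint $L^2_tL^4_x$. Yet $W(t)=4(t^2+t^4/12)\sin^22t$, and the dispersive estimate fails at every multiple of $\pi/2$.
\end{example}

\begin{example}[Two equations from \cite{BG}]
For $\p_tu=i\Delta_xu+\sa x,\nabla_yu\da$ in $\Rn=\R^m\times\R^m$ we have $D=D_\infty=2n$. We obtain the endpoint estimate in $L^2_tL^{2n/(n-1)}_x$.

In the last example of \cite[Section 7]{BG}, the matrix $B$ has a Jordan block of size two at $0$ and simple eigenvalues $\pm i$. Hence $D_\infty=4+1+1=6$. For the matrix $Q$ of rank two considered there, $D=8$. No global $L^q_tL^r_x$ estimate with $r>2$ holds, and Corollary \ref{C:lor} gives the optimal replacement.
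\end{example}

\begin{example}[The sign of $Q$]
In $\R^2$ consider $\p_tu=i\p_{x_1}\p_{x_2}u+x_1\p_{x_1}u-x_2\p_{x_2}u$. The matrix $Q$ is invertible but indefinite, and Definition \ref{D:dim} would give $D=2$ and $D_\infty=\infty$. However, the drift commutes with $\p_{x_1}\p_{x_2}$ and its flow preserves volume. Hence $\|u(t)\|_r=\|e^{it\p_{x_1}\p_{x_2}}\vf\|_r$, and scaling forces $2/q=2\alpha$ in any global estimate. Theorem A therefore fails as stated without the semidefiniteness of $Q$.
\end{example}

We do not know the exact range for a general indefinite $Q$. We have also not determined the measures satisfying \eqref{mu} when $R\ne0$, nor the inhomogeneous estimates for non-admissible exponents.

\section{Appendix}\label{S:app}

\subsection{Metaplectic operators}\label{S:meta}
We use the following facts, for which see \cite[Chapter 4]{Fo}. To each real symplectic matrix $M$, with upper blocks $a,b$, corresponds a unitary operator $\widehat M$ on $L^2(\Rn)$, defined up to a unimodular constant. Modulo such constants, the correspondence is multiplicative and strongly continuous, and $e^{-itH}=\widehat{e^{t\A}}$. Moreover:
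\begin{itemize}
\item If $\det b\neq0$, then $\widehat M$ has a kernel of constant modulus $(2\pi)^{-n/2}|\det b|^{-1/2}$.
\item $|\widehat M\psi|^2$ is the centered normal density with covariance $\frac12(aa^\star+bb^\star)$.
\item If $M=\diag(\delta,\delta^{-1})$ with $\delta>0$, then $\widehat Mf(x)=(\det\delta)^{-1/2}f(\delta^{-1}x)$.
\end{itemize}

\subsection{Linear algebra}\label{S:alg}
Every real symplectic matrix can be written as $K_1\diag(\Sigma,\Sigma^{-1})K_2$, with $K_1,K_2$ orthogonal and symplectic and $\Sigma\ge I_n$ diagonal. The Jacobson--Morozov theorem states that every nonzero nilpotent element of a real semisimple Lie algebra is the raising element of an $\mathfrak{sl}_2$-triple in that algebra \cite[Theorem 9.2.1]{CM}. Fischer's inequality states that $\det\Gamma\le\det\Gamma_E\det\Gamma_{E^\perp}$ for a positive definite matrix $\Gamma$ and its compressions to $E$ and $E^\perp$ \cite[Section 7.8]{HJ}.

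\subsection{Analytic tools}\label{S:KT}
The sublevel set estimate \cite[Section 2]{CCW} states that, if $f$ is real and $|f^{(m)}|\ge1$ on an interval, with $m\ge1$, then the subset where $|f|\le\ve$ has measure at most $C_m\ve^{1/m}$.

We use the Keel--Tao theorem \cite[Theorem 1.2]{KT} in the following form. Let $U(t)$ be uniformly bounded on $L^2(\Rn)$, with $\|U(t)U(s)^\star\|_{L^1\to L^\infty}\lesssim|t-s|^{-\sigma}$ for some $\sigma>0$. Let $q,\tilde q\ge2$ and $2\le r,\tilde r<\infty$ satisfy $1/q=\sigma\alpha$ and $1/\tilde q=\sigma\tilde\alpha$. Then
\[
\Big\|\int U(s)^\star F(s)\,ds\Big\|_2+\Big\|\int_{s<t}U(t)U(s)^\star F(s)\,ds\Big\|_{L^q_tL^r_x}\lesssim\|F\|_{L^{\tilde q'}_tL^{\tilde r'}_x}.
\]

The last lemma is the summation argument of \cite[Section 5]{KT}. We give the proof because we need other norms in time and two different scales.

\begin{lemma}\label{L:sum}
Let each of $\mathcal X,\tilde{\mathcal X}$ be either $L^2(\mu)$ or $\ell^{p'}L^{q'}$ with $p,q\ge2$. Let $0<\alpha,\tilde\alpha<\frac12$. Let $\rho_j,\tilde\rho_j>0$, with $j$ in an interval of $\Z$, satisfy $\rho_{j+1}\ge\lambda\rho_j$ and $\tilde\rho_{j+1}\ge\lambda\tilde\rho_j$ for some $\lambda>1$. Suppose that, for some $\ve>0$, the sesquilinear forms $\T_j$ satisfy
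\[
|\T_j(F,G)|\lesssim\tilde\rho_j^{\,\tilde\alpha-\tilde\beta}\rho_j^{\alpha-\beta}\|F\|_{\tilde{\mathcal X}X_{\tilde\beta}}\|G\|_{\mathcal XX_\beta},\qquad|\beta-\alpha|,\ |\tilde\beta-\tilde\alpha|\le\ve,
\]
for all bounded $F,G$ with bounded support. Then
\[
\sum_j|\T_j(F,G)|\lesssim\|F\|_{\tilde{\mathcal X}X_{\tilde\alpha}}\|G\|_{\mathcal XX_\alpha}.
\]
\end{lemma}

\begin{proof}
For each $t$, let $G(t)^*$ be the decreasing rearrangement of $G(t)$ in $x$. For $l\in\Z$, let $G_l(t)$ be the restriction of $G(t)$ to the set
\[
\{x:G(t)^*(2^{l+1})<|G(t)(x)|\le G(t)^*(2^l)\},
\]
which has measure at most $2^{l+1}$. Then $G=\sum_lG_l$ in $\mathcal XX_\alpha$. With $g_l(t)=2^{l(1/2+\alpha)}G(t)^*(2^l)$, we have
\[
\|G_l(t)\|_{X_\beta}\le2\cdot2^{l(\beta-\alpha)}g_l(t),\qquad\sum_lg_l(t)^2\lesssim\|G(t)\|_{X_\alpha}^2 .
\]
The second inequality holds because the Lebesgue exponent of $X_\alpha$ is less than $2$. All exponents of $\mathcal X$ are at most $2$, so Minkowski's inequality gives $\sum_l\|g_l\|_{\mathcal X}^2\lesssim\|G\|^2_{\mathcal XX_\alpha}$. Define $F_k$ and $f_k$ in the same way.

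For each $j,k,l$ we apply the hypothesis with the better choice of signs in $\beta=\alpha\pm\ve$ and $\tilde\beta=\tilde\alpha\pm\ve$. This gives
\[
|\T_j(F_k,G_l)|\lesssim2^{-\ve|k-\log_2\tilde\rho_j|}\,2^{-\ve|l-\log_2\rho_j|}\,\|f_k\|_{\tilde{\mathcal X}}\|g_l\|_{\mathcal X}.
\]
The matrices $(2^{-\ve|k-\log_2\tilde\rho_j|})_{j,k}$ and $(2^{-\ve|l-\log_2\rho_j|})_{j,l}$ have bounded row and column sums, so they are bounded on $\ell^2$. The conclusion follows from the Cauchy--Schwarz inequality in $j$.
\end{proof}

\end{document}
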